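# Exact resonance condition and stability limits for superfluids in tilted, shaken optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Growing phonon modes limit the lifetime of interacting gases in tilted and shaken lattices. Cruickshank *et al.* measured these instabilities and described them with an approximate resonance condition and a stable fast-driving limit. Here, we analyze the same Bogoliubov–de Gennes equations rigorously. For resonant driving, we obtain an exact resonance condition, the critical frequency with closed-form bounds, and the slow-driving growth rate for any number of crossings through the negative-mass region. For incommensurate driving, we prove that a stable fast-driving limit typically does not exist. At every Diophantine frequency ratio, and for all but countably many interaction and driving strengths, every low-energy phonon resonance is open. Unstable momenta are then dense near the zone center, although their growth rates vanish faster than any power of the tunneling energy.

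## I. Introduction

A tilt suppresses tunneling in an optical lattice, and a resonant drive restores it with an adjustable amplitude and phase [1, 2]. This mechanism underlies several realizations of artificial gauge fields. In an interacting gas, the drive also creates pairs of phonons, so it is important to know for which parameters a condensate is stable.

The critical force for undriven Bloch oscillations was determined in Refs. [3, 4], and stability diagrams for shaken lattices were computed in Refs. [5, 6]. Lellouch and co-workers derived growth rates from a perturbative mapping to a parametric oscillator [7]. Experiments have since separated parametric from modulational instabilities [8] and suppressed them with multi-tone drives in untilted lattices [9].

The closest work is that of Cruickshank *et al.* [10]. They proposed that a tilted lattice with Bloch frequency $\nu_B$ has phonon resonances at $h\nu_B\approx2\alpha\langle E_q\rangle/m_p$. Here $\langle E_q\rangle$ is an averaged phonon energy, $m_p$ is an integer, and $\alpha$ is the fraction of a period between crossings of the negative-mass region. This condition was assumed rather than derived, and it loses accuracy when several crossings occur. For off-resonant driving, it relied on a fitted energy and on calculations at rational frequency ratios. The authors concluded that sufficiently fast cycling stabilizes the system in every setting.

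In this study, we use methods from the theory of quasi-periodic differential equations [11–14]. That theory lists the resonances that can occur, but not those that are open for a given equation. Open gaps are known for generic or typical potentials [14–17], and fractal stability diagrams were found for condensates with quasi-periodically modulated interactions [18]. We adopt the strategy of Puig and Simó [14], who continue resonance boundaries analytically in a parameter. The new step is to show that no low-energy resonance vanishes identically for the specific drive of the experiment, at a prescribed frequency ratio.

We treat the three settings of Ref. [10]: a constant force (Sec. III), resonant driving (Sec. IV), and non-resonant driving (Sec. V). Our main result is Result 5 in Sec. V. All proofs are given in the appendices.

## II. Theoretical setup

We consider a homogeneous superfluid in the lowest band of an infinite 1D lattice, with tunneling energy $J>0$ and interaction energy $U>0$. The lattice spacing and $\hbar$ are set to one. For Bloch frequency $\omega_B$, driving frequency $\omega_D$, and driving strength $K$, the micromotion is

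$$k(t)=k_0+\omega_Bt-K\sin\omega_Dt .$$

A phonon with momentum $q$ obeys [5, 10]

$$i\partial_t\begin{pmatrix}u\\v\end{pmatrix}=\begin{pmatrix}\epsilon_++U&U\\-U&-\epsilon_--U\end{pmatrix}\begin{pmatrix}u\\v\end{pmatrix},$$

where $\epsilon_\pm=\lambda c\pm2J\sin q\sin k$ and

$$\lambda=4J\sin^2(q/2),\qquad c(t)=\cos k(t).$$

The term with $\sin k$ produces only a common phase of $u$ and $v$, which we remove. The density and phase amplitudes $\rho=u+v$ and $\theta=-i(u-v)$ then satisfy

$$\dot\theta=-(\lambda c+2U)\rho,\qquad\dot\rho=\lambda c\,\theta. \tag{1}$$

For a real solution, the angle $\varphi=\arg(\theta+i\rho)$ follows

$$\dot\varphi=\lambda c+2U\sin^2\varphi . \tag{2}$$

We define the phonon energy as the mean winding rate $\mathcal E_q=\lim_{t\to\infty}\varphi(t)/t$. This limit exists, is independent of $\varphi(0)$, and is continuous in $\lambda$, $U$ and $K$ [11]. For constant $c>0$, it equals the Bogoliubov energy $E_q=\sqrt{\lambda c(\lambda c+2U)}$.

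Let $\Gamma_q$ be the exponential growth rate of the amplitudes. We call a mode *unstable* if Eq. (1) has an exponential dichotomy: one solution grows and another decays exponentially, uniformly in the starting time. This implies $\Gamma_q>0$, and for periodic $c$ it is equivalent to $\Gamma_q>0$.

Instability persists under small changes of the parameters. The growing direction is a continuous function of the Bloch and driving phases, so an unstable mode satisfies the gap-labeling rule [11]

$$2\mathcal E_q=n\omega_B-m\omega_D,\qquad n,m\in\mathbb Z. \tag{3}$$

Equation (2) is also the equation of an overdamped Josephson junction [19], and the phonon resonances are its Shapiro steps. Condition (3) is only necessary. It remains to locate the resonances and to decide which of them are open.

## III. Phonons without periodic driving

For Bloch oscillations starting at $k_0=0$, the function $c(t)$ is even and periodic. We use only these two properties here, so the result also covers resonant driving with $k_0=0$ or $\pi$.

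Let the period be $T=2\pi/\omega$. Let $\varphi_e$ and $\varphi_o$ solve Eq. (2) with $\varphi_e(0)=0$ and $\varphi_o(0)=\pi/2$, and define

$$E_q^{e,o}=\frac2T\int_0^{T/2}\left(\lambda c+2U\sin^2\varphi_{e,o}\right)dt .$$

**Result 1.** *A mode is unstable if and only if an integer multiple $m_p\omega$ lies strictly between $2E_q^e$ and $2E_q^o$. In that case*

$$\cosh(\Gamma_qT)=\frac{\left|\cos[(E_q^e+E_q^o)T/2]\right|}{\cos[(E_q^e-E_q^o)T/2]}. \tag{4}$$

This adapts the classical even–odd decomposition of Hill's equation [20] to Eq. (1); see Appendix A. The single energy $\langle E_q\rangle$ of Ref. [10] is replaced by two energies, which give the two edges of each resonance. No parameter $\alpha$ is needed.

## IV. Phonons with resonant driving

### A. Critical frequency

Let $\omega_D=\omega_B$, $\tau=\omega_Bt$, and $K\ge0$. As in the experiment, we choose $k_0\in\{0,\pi\}$ such that $\langle c\rangle=|\mathcal J_1(K)|$. Here $\mathcal J_l$ are Bessel functions, and brackets denote averages. We define

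$$\omega_c^2=\max_{\theta(\tau+2\pi)=-\theta(\tau)}\ \frac{4J\langle c\,\theta^2\rangle}{\langle\theta'^2/(2U+4Jc)\rangle}. \tag{5}$$

**Result 2.** *Let $U\ge4J$.*

*(i) No mode is unstable for $\omega_B\ge\omega_c$.*

*(ii) For $K\le1$, some mode is unstable at every $\omega_B<\omega_c$. For $K>1$ outside a discrete set, the same holds with at most countably many exceptional $\omega_B$.*

*(iii) The critical frequency satisfies*

$$32J(U-2J)\,\gamma_+\le\omega_c^2\le8J(U+2J)\max_\pm\Lambda_\pm, \tag{6}$$

*where*

$$\begin{aligned}
\gamma_\pm&=|\mathcal J_1(K)|\,(1\pm1/K),\\
\sigma_\pm^2&=\tfrac12+\tfrac12\mathcal J_2(2K)(1\pm1/K)-\gamma_\pm^2,\\
\Lambda_\pm&=2\gamma_\pm+\tfrac29+\sqrt{\left(2\gamma_\pm-\tfrac29\right)^2+\tfrac{16}9\sigma_\pm^2}.
\end{aligned}$$

For $K=2$ and $U=35J$, values used in Ref. [10], Eq. (6) gives $30.2J<\omega_c<32.1J$. Twice the phonon bandwidth of the time-averaged lattice is only $25.8J$, so that estimate overstates the stable region.

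For $K=0$ and $U\gg J$, Eq. (5) becomes a Mathieu problem with the tabulated stability limit $0.908$. It gives $\omega_c\simeq2.968\sqrt{2JU}$, in agreement with Ref. [3].

### B. Several crossings per period

For strong driving, the micromotion passes through $N$ intervals with $c>0$ and $N$ intervals with $c<0$ per period. Let $S_j=\int E_q\,dt$ be the phase acquired in the $j$th interval with $c>0$. Let $Q_j=\int|E_q|\,dt$ be the gain in the following interval.

**Result 3.** *Let $U>2J$ and $q\ne0$, and let all zeros of $c$ be simple. As $\omega_B\to0$, the propagator $M$ over one period satisfies*

$$\operatorname{tr}M=2^Ne^{Q_1+\dots+Q_N}\Big[\prod_{j=1}^N\cos S_j+O(\omega_B)\Big]. \tag{7}$$

The proof (Appendix B) uses turning-point asymptotics, as developed for Hill's equation in Ref. [21]. Away from the zeros of the cosines, Eq. (7) gives

$$\Gamma_qT=\sum_j\left(Q_j+\ln|2\cos S_j|\right)+O(\omega_B).$$

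Each interval with $c>0$ therefore contributes its own series of resonances. Writing $\langle E_q\rangle=\sum_jS_j/T$, the factor $|\cos S_j|$ is largest at

$$\omega_B=\frac{\alpha_j}{m_p}\,2\langle E_q\rangle,\qquad\alpha_j=\frac{S_j}{S_1+\dots+S_N}. \tag{8}$$

It vanishes at half-integer $m_p$, and stable windows can occur only near such zeros.

For $N=1$, Eq. (8) is the condition of Ref. [10]. For $N>1$, there are several parameters $\alpha_j$, and they are fractions of the accumulated phase rather than of the time. For example, $2.98\le K\le3.83$ gives one central interval and a mirror pair, so the product is $\cos S_1\cos^2S_2$. This derives the superposition of several series that Ref. [10] suggested as the origin of its intersecting resonances.

## V. Phonons with non-resonant driving

When $\omega_B/\omega_D$ is not an integer, $\langle c\rangle=0$ and the time-averaged band is flat. The phonons nevertheless have a nonzero energy. It arises from the interaction, in the same way as the restoring force of a Kapitza pendulum (Appendix C).

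**Result 4.** *(i) If $2\omega_B/\omega_D$ is not an integer, then as $\lambda\to0$*

$$\mathcal E_q=2U\lambda\sqrt{\mathcal A}+O(\lambda^2),\qquad\mathcal A=\frac12\sum_{l\in\mathbb Z}\frac{\mathcal J_l(K)^2}{(\omega_B-l\omega_D)^2}. \tag{9}$$

*(ii) Let $\delta=2\omega_B-m_t\omega_D$ with $m_t$ odd, and let $\lambda\to0$ at fixed $\delta/\lambda\ne0$. Up to $o(\lambda)$, $\Gamma_q$ equals the growth rate of the Mathieu equation*

$$\ddot\theta+(2U\lambda)^2(\mathcal A+\mathcal B\cos\delta t)\,\theta=0,\qquad\mathcal B=\frac12\sum_{l}\frac{\mathcal J_l(K)\mathcal J_{m_t-l}(K)}{(\omega_B-l\omega_D)^2}, \tag{10}$$

*with $\mathcal A$ and $\mathcal B$ evaluated at $\delta=0$.*

Near a tunneling resonance $\omega_D/\omega_B=n_t/m_t$, the labels $(n,m)=\pm m_p(n_t,m_t)$ in Eq. (3) give

$$\omega_D=\frac{n_t}{m_t}\omega_B\mp\frac{2\mathcal E_q}{m_tm_p}.$$

The corresponding formula of Ref. [10] has an additional factor $n_t$ in the last term. For $n_t\ge2$, the energy scales as $JU/\omega_B$ instead of $\sqrt{JU}$. Equation (10) determines the $n_t=2$ boundaries, which were drawn there only as a guide to the eye.

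For an irrational frequency ratio, the values allowed by Eq. (3) are dense. Since $\mathcal E_q$ rises continuously from zero, no drive is fast enough to avoid them. The question is whether these resonances have nonzero width.

We call the ratio *Diophantine* if $|n\omega_B-m\omega_D|\ge C_0(|n|+|m|)^{-s}$ for some $C_0,s>0$ and all $(n,m)\ne(0,0)$. This includes almost every ratio and every algebraic irrational.

**Result 5.** *Fix $\omega_B$ and $\omega_D$ with a Diophantine ratio. For all $U>0$ outside a countable set, and all $K$ outside a countable set that depends on $U$, the following holds. For every $J>0$ there is a $q_0\in(0,\pi]$ such that:*

*(i) every number $n\omega_B-m\omega_D$ in $(0,2\mathcal E_{q_0})$ is the value of $2\mathcal E_q$ on an open interval of unstable momenta;*

*(ii) unstable momenta are dense in $(0,q_0)$.*

*For sufficiently small $J$, one can take $q_0=\pi$. The growth rates satisfy $\Gamma_q=O(\lambda^r)$ for every $r$ as $\lambda\to0$.*

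The proof is given in Appendix D. At low energy, every label in Eq. (3) is thus realized, and $\mathcal E_q$ is a devil's staircase. The superfluid is linearly unstable for almost every choice of parameters, however large the tilt and the detuning are. By Eq. (9), the unstable modes lie at

$$\sin^2(q/2)\simeq\frac{n\omega_B-m\omega_D}{16JU\sqrt{\mathcal A}} .$$

Rational ratios behave differently. For a reduced fraction $n_t/m_t$ with $n_t\ge3$, the smallest positive value in Eq. (3) is $\omega_B/m_t$. By Eq. (9), all modes are then stable once $J$ is small enough.

## VI. Conclusion

We have replaced the approximate resonance condition for tilted, shaken superfluids by exact statements. For resonant driving and $U\ge4J$, the stable regime begins at the frequency (5), and each passage through the positive-mass region generates its own series of resonances. For typical incommensurate driving, there is no strictly stable regime.

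The last result does not conflict with the stability observed over 30 ms in Ref. [10], because the additional resonances grow very slowly at strong tilt. It is a statement about long times and long lattices, since a finite lattice can miss the narrow unstable intervals. We have not identified the exceptional values of $U$ and $K$ or treated non-Diophantine irrational ratios. Higher bands, transverse modes, the trap, and nonlinear saturation lie outside the model.

## Appendix A: Periodic micromotion

**Result 1.** Put $\Delta_{e,o}=E_q^{e,o}T/2$. The propagator $H$ of Eq. (1) from $0$ to $T/2$ has the columns $r_e(\cos\Delta_e,\sin\Delta_e)$ and $r_o(-\sin\Delta_o,\cos\Delta_o)$, with $r_{e,o}>0$. Its determinant is $r_er_o\cos(\Delta_e-\Delta_o)=1$. The same relation holds at all intermediate times, so $|\Delta_e-\Delta_o|<\pi/2$.

Time reversal acts as $\Sigma=\operatorname{diag}(1,-1)$. Hence $M=\Sigma H^{-1}\Sigma H$ and

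$$\tfrac12\operatorname{tr}M=H_{11}H_{22}+H_{12}H_{21}=\frac{\cos(\Delta_e+\Delta_o)}{\cos(\Delta_e-\Delta_o)} .$$

The modulus exceeds one exactly when $\sin2\Delta_e\sin2\Delta_o<0$. This means that a multiple of $\pi$ lies strictly between $2\Delta_e$ and $2\Delta_o$, which proves Result 1.

**Result 2(i).** Let $\omega=\omega_B$, $0<\lambda\le4J\le U$, and

$$V=2U\lambda+\lambda^2c .$$

Then $V$ is positive and strictly increasing in $\lambda$. Equation (1) becomes $-\omega^2(\theta'/V)'=c\,\theta$.

Let $\omega_e^2(\lambda)$ and $\omega_o^2(\lambda)$ be the maxima of $\langle c\theta^2\rangle/\langle\theta'^2/V\rangle$ over even and odd antiperiodic functions. On $[0,\pi]$, these have the boundary conditions $\theta'(0)=\theta(\pi)=0$ and $\theta(0)=\theta'(\pi)=0$. Both maxima are positive, increase strictly with $\lambda$, and vanish as $\lambda\to0$. The larger one at $\lambda=4J$ is $\omega_c^2$.

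Let $\mu_{e,o}$ be the lowest eigenvalues of $\theta\mapsto-\omega^2(\theta'/V)'-c\theta$ with these boundary conditions. By the variational principle, $\mu_{e,o}$ has the sign of $\omega-\omega_{e,o}$. By Sturm's oscillation theorem, it also has the sign of $\pi/2-\Delta_{e,o}$.

Equation (2) and $\langle c\rangle\ge0$ give $\Delta_{e,o}>0$. For $\omega\ge\omega_c$, both angles therefore lie in $(0,\pi/2]$ for every $\lambda$, and Result 1 excludes instability.

**Result 2(ii).** For $\omega<\omega_c$, choose $\lambda_1<4J$ with $\max(\omega_e,\omega_o)=\omega$. Suppose that $\omega_e\ne\omega_o$ at $\lambda_1$. Slightly above $\lambda_1$, one angle then exceeds $\pi/2$ while the other stays below it, so the mode is unstable.

It remains to examine the case $\omega_e=\omega_o=\omega$. With $w=\lambda c/(2U+\lambda c)$, Eq. (1) gives, for the even and odd solutions,

$$(w\,\theta_e\theta_o+\rho_e\rho_o)'=w'\theta_e\theta_o .$$

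The bracket vanishes at $\tau=0$ and $\pi$, so $\int_0^\pi w'\theta_e\theta_o\,d\tau=0$. Both solutions are lowest eigenfunctions and have no zero in $(0,\pi)$. For $K\le1$, $c$ and $w$ are strictly monotonic on this interval, which is a contradiction. This holds for either value of $k_0$.

The eigenvalues $\mu_{e,o}$ are simple and $\partial_\omega\mu_{e,o}>0$. At fixed $k_0$, the difference $\omega_e-\omega_o$ is therefore analytic for $0<\lambda<4J$ and all real $K$. It is nonzero for $0\le K\le1$, so at $\lambda=2J$ it vanishes only on a discrete set of $K$. For any other $K$, it has at most countably many zeros in $\lambda$, each giving at most one exceptional $\omega$.

**Result 2(iii).** At $\lambda=4J$ we have $8J(U-2J)\le V\le8J(U+2J)$. It therefore suffices to bound the maximum of $\langle c\theta^2\rangle/\langle\theta'^2\rangle$ for each parity.

Let $e_+=\sqrt2\cos(\tau/2)$ and $e_-=\sqrt2\sin(\tau/2)$. Since $k'=1-K\cos\tau$ and $\langle k'\cos jk\rangle=0$, we have $\langle\cos\tau\cos jk\rangle=\langle\cos jk\rangle/K$ for $j=1,2$. Together with $\langle\cos2k\rangle=\mathcal J_2(2K)$, this gives

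$$\langle ce_\pm^2\rangle=\gamma_\pm,\qquad\langle c^2e_\pm^2\rangle=\gamma_\pm^2+\sigma_\pm^2 .$$

The trial function $e_+$ yields the lower bound $4\gamma_+$.

For the upper bound, write $\theta=se_\pm+\chi$, where $\chi$ has the same parity and is orthogonal to $e_\pm$. With $h^2=\langle\chi^2\rangle$,

$$\langle\theta'^2\rangle\ge\tfrac14s^2+\tfrac94h^2,\qquad\langle c\theta^2\rangle\le\gamma_\pm s^2+2\sigma_\pm|s|h+h^2 .$$

The quotient is at most the larger eigenvalue of $\begin{pmatrix}4\gamma_\pm&4\sigma_\pm/3\\4\sigma_\pm/3&4/9\end{pmatrix}$, which is $\Lambda_\pm$. The case $K=0$ follows by continuity.

## Appendix B: Growth rate for slow driving

For $U>2J$, the substitution $ds=(2U+\lambda c)\,d\tau$ turns Eq. (1) into $\omega^2\theta_{ss}+w\theta=0$, with $w$ as above. Moreover, $\sqrt{|w|}\,ds/\omega=|E_q|\,dt$.

Around each simple zero of $w$, there are two exact solutions $f,g$ that Airy functions approximate uniformly (Ref. [22], Chap. 11, Theorem 3.1). Let $X\ge0$ be the integral of $|E_q|\,dt$ measured from the zero. At a fixed distance from the zeros, and after omitting a common factor $|w|^{-1/4}$,

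$$\begin{aligned}
f&\simeq\sin(X+\pi/4),&g&\simeq\cos(X+\pi/4)&&(w>0),\\
f&\simeq\tfrac12e^{-X},&g&\simeq e^{X}&&(w<0).
\end{aligned}$$

The errors of the functions and their derivatives are $O(\omega)$ relative to their envelopes.

We match the pair $(f,g)$ to the pair $(\tilde f,\tilde g)$ of the next zero at the point where $X=\tilde X$. Across an interval with $w>0$, we have $X+\tilde X=S_j$ and

$$f=\sin S_j\,\tilde f+\cos S_j\,\tilde g,\qquad g=\cos S_j\,\tilde f-\sin S_j\,\tilde g,$$

with errors $O(\omega)$ in the coefficients. Across an interval with $w<0$, we have $X+\tilde X=Q_j$. The coefficient of $\tilde f$ in $g$ is then $2e^{Q_j}[1+O(\omega)]$, and the other three coefficients are $O(\omega)$.

After division by $2e^{Q_j}$, this second matrix has a single entry equal to one, up to $O(\omega)$. In the cyclic product of all $2N$ matrices, these entries select the coefficient $\cos S_j$ of $\tilde g$ in $f$ from each interval with $w>0$. Taking the trace gives Eq. (7).

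## Appendix C: Averaging for non-resonant driving

We introduce the phases $x=k_0+\omega_Bt$ and $y=\omega_Dt$. The time derivative becomes $\mathcal D=\omega_B\partial_x+\omega_D\partial_y$, and brackets now denote averages over $x$ and $y$. The function $c=\sum_l\mathcal J_l(K)\cos(x-ly)$ has the primitive

$$C=\sum_l\frac{\mathcal J_l(K)\sin(x-ly)}{\omega_B-l\omega_D},\qquad\langle C\rangle=0,\quad\langle C^2\rangle=\mathcal A .$$

Replacing $\rho$ by $p=\rho/\lambda-C\theta$ preserves the winding rate and the growth rate. Equation (1) becomes

$$\frac d{dt}\begin{pmatrix}\theta\\p\end{pmatrix}=V\begin{pmatrix}-C&-1\\C^2&C\end{pmatrix}\begin{pmatrix}\theta\\p\end{pmatrix}. \tag{C1}$$

The generator has the form $\lambda P+O(\lambda^2)$. If $2\omega_B/\omega_D\notin\mathbb Z$, the frequencies of the nonconstant terms of $P$ are bounded away from zero, so $\mathcal DX=P-\langle P\rangle$ has a bounded solution. In the frame $e^{\lambda X}$, the generator is

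$$2U\lambda\begin{pmatrix}0&-1\\\mathcal A&0\end{pmatrix}+O(\lambda^2).$$

This proves Eq. (9), uniformly for bounded $K$.

For a Diophantine ratio, the averaging step can be repeated any finite number of times. It leaves $\lambda B_r(\lambda)+O(\lambda^r)$, where $B_r$ is constant, traceless, and has $\det B_r(0)>0$. A bounded change of basis makes $B_r$ antisymmetric. Hence $\Gamma_q=O(\lambda^r)$, as stated in Result 5.

For Result 4(ii), use the slow phase $\psi=2x-m_ty$, with $\dot\psi=\delta=O(\lambda)$. At $\delta=0$, we have $\omega_B-(m_t-l)\omega_D=-(\omega_B-l\omega_D)$. Averaging over $y\in[0,4\pi]$ at fixed $\psi$ therefore sends $C$ to $0$ and $C^2$ to $\mathcal A+\mathcal B\cos\psi+O(\lambda)$.

One averaging step now shows that the propagator over each slow period $2\pi/|\delta|$ lies within $O(\lambda)$ of a fixed matrix, the monodromy matrix of Eq. (10). The growth exponent of such products tends to the logarithm of the spectral radius of that matrix. The upper bound follows from an adapted norm. The lower bound follows from an invariant cone if the matrix is hyperbolic, and from $\Gamma_q\ge0$ otherwise.

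## Appendix D: Opening of the resonances

We set $\omega_B=1$ and $\omega_D=\nu$. The generator of Eq. (1) is

$$L=\Omega\operatorname{diag}(\lambda c,\lambda c+2U),\qquad\Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

We first show that a resonance is closed either for a discrete set of $K$ or for all $K$ in a given range. The second case forces a coefficient $R_m$ of the expansion in $K$ to vanish. We then show that this can happen only for countably many $U$.

### 1. Known results

We use four facts, for Diophantine $\nu$.

**(a) Reducibility** [13]. Let a real, traceless, analytic generator $L(x,y)$ be sufficiently close to a given constant matrix on a fixed complex strip. If its winding rate satisfies $2\mathcal E\in\mathbb Z+\nu\mathbb Z$, then $\mathcal DZ=LZ-ZB$ for a constant matrix $B$ and an analytic, $4\pi$-periodic $Z(x,y)\in SL(2,\mathbb R)$.

**(b) Counterterm** [14]. Let a real, traceless, analytic $P(x,y)$ depend analytically on parameters and vanish at a base point. Near this point, there are a constant traceless matrix $\xi$ and a periodic $W(x,y)\in SL(2,\mathbb R)$ with $\mathcal DW=(P-\xi)W$. Both are analytic in the parameters, with $\xi=0$ and $W=I$ at the base point.

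**(c) Plateaus** [23]. If $\mathcal E$ is constant on an open interval of $U$, the mode is unstable on that interval. The theorem requires that no nonzero solution has $\rho\equiv0$, which holds for $\lambda>0$.

**(d) Cones** [24]. Let $S$ be constant and symmetric with eigenvalues $\pm s$, and let $\sup\|R(x,y)\|<s$. Then the generator $S+R$ has an exponential dichotomy and zero winding rate. Indeed, the derivative of the indefinite form $Y^TSY$ along solutions is at least $2s(s-\sup\|R\|)|Y|^2$.

We also need that $\mathcal E$ is nondecreasing in $\lambda$ for $\lambda\le U$. The angle of $(\theta,\rho/\lambda)$ obeys

$$\dot{\tilde\varphi}=c\cos^2\tilde\varphi+V\sin^2\tilde\varphi , \tag{D1}$$

and $V$ increases with $\lambda$, so the claim follows by comparison.

### 2. Continuation in the driving strength

Fix $U$ and $K_*>0$. Choose $\lambda_0<U$ so small that, for $|K|\le K_*$, fact (a) applies to all $\lambda\le\lambda_0$ and $\mathcal E(\lambda_0,K)>0$. The latter is possible by Eq. (9). Put $\delta_0=\min\{1,\min_K2\mathcal E(\lambda_0,K)\}$ and fix a label

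$$\delta=n-m\nu\in(0,\delta_0).$$

For each $K$, continuity gives a $\lambda\in(0,\lambda_0)$ with $2\mathcal E=\delta$. Let $\mathcal K_\delta$ be the set of $K\in(-K_*,K_*)$ for which no such $\lambda$ is unstable. This set is closed in $(-K_*,K_*)$, because an unstable mode keeps its label under small perturbations.

Take $K_1\in\mathcal K_\delta$ and a corresponding $\lambda_1$, and apply (a). The matrix $B$ cannot have nonzero real eigenvalues. If its eigenvalues are $\pm i\beta$ with $\beta\ne0$, then $2\beta\in\mathbb Z+\nu\mathbb Z$, and the rotation can be absorbed into $Z$. We may thus assume $B^2=0$.

Changing $\lambda$ by $\eta$ adds $\eta P_1$ to the generator in the frame $Z$, where

$$P_1=cZ^{-1}\Omega Z=c\,\Omega Z^TZ,\qquad\langle P_1\rangle=\Omega S,\qquad S=\langle cZ^TZ\rangle .$$

For a nonzero vector $e\in\ker B$, the function $Ze=(\theta,\rho)$ is a quasi-periodic solution. Averaging the identity $\frac d{dt}(\theta\rho)=\lambda c\theta^2-(\lambda c+2U)\rho^2$ gives

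$$e^TSe=\langle c(\theta^2+\rho^2)\rangle=\frac2{\lambda_1}\langle(U+\lambda_1c)\rho^2\rangle>0. \tag{D2}$$

We now exclude $B\ne0$ by the argument of Moser and Pöschel [12]. In a suitable basis, the only nonzero entry of $B$ is $B_{12}=b$, and $S_{11}>0$ by Eq. (D2). The equation $\mathcal DX-[B,X]=P_1-\langle P_1\rangle$ is solvable because $B$ is nilpotent and $\nu$ is Diophantine. In the frame $Ze^{\eta X}$, the generator is $B+\eta\Omega S+O(\eta^2)$.

For $b\eta>0$, rescale the second component by $\sqrt{S_{11}\eta/b}$. This gives a constant symmetric matrix with eigenvalues $\pm\sqrt{bS_{11}\eta}$, plus a remainder $O(\eta)$. By (d), the mode is unstable with label $\delta$, contrary to $K_1\in\mathcal K_\delta$.

Hence $B=0$, and $S$ is positive definite. A constant change of basis makes $S=s_0I$ with $s_0>0$. Apply (b) to $P=Z^{-1}[L(\lambda,K)-L(\lambda_1,K_1)]Z$. In the frame $ZW$, the generator is

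$$W^{-1}\xi W=\xi+o(\|\xi\|)$$

near the base point. Differentiating $\mathcal DW=(P-\xi)W$ at that point and averaging gives $\partial_\lambda\xi=s_0\Omega$.

Write $\xi=\xi_0\Omega+\xi_s$ with $\xi_s$ symmetric. The equation $\xi_0=0$ defines an analytic curve $\lambda(K)$ through the base point. There are two cases.

1. If $\xi_s$ does not vanish identically on the curve, it is nonzero for all nearby $K\ne K_1$. By (d), these modes are unstable with label $\delta$. Thus $K_1$ is isolated in $\mathcal K_\delta$.
2. Otherwise $\xi=[\lambda-\lambda(K)]\,[s_0\Omega+o(1)]$, so $2\mathcal E-\delta$ has the sign of $\lambda-\lambda(K)$ near the base point. By monotonicity, $\lambda(K)$ is the only point of $(0,\lambda_0)$ with label $\delta$. All its solutions are bounded, so $\mathcal K_\delta$ contains a neighborhood of $K_1$.

The accumulation points of $\mathcal K_\delta$ therefore form a set that is both open and closed. Either $\mathcal K_\delta$ is discrete, or it is the whole interval. In the second case, there are analytic families $\lambda(K)$ and $Z(x,y;K)$ near $K=0$ with

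$$\mathcal DZ=LZ,\qquad2\mathcal E=\delta. \tag{D3}$$

### 3. Obstruction at weak driving

Since $0<\delta<1$, we have $m\ne0$. The replacement $(y,\nu,K)\to(-y,-\nu,-K)$ leaves $c$ unchanged and reverses the sign of $m$. We may therefore take $m>0$, allowing either sign of $\nu$.

The variable $\zeta=e^{2i\varphi}$ obeys

$$\dot\zeta=2i(\lambda c+U)\zeta-iU(1+\zeta^2), \tag{D4}$$

which we extend to the unit disk. Over one Bloch period, starting at $x=0$ and driving phase $y$, this defines a Möbius map $\mathcal M$. The map depends on $K$ and $y$ only through $z=Ke^{-iy}$ and $z'=Ke^{iy}$, and it is analytic in both as independent variables. Each period multiplies $z$ by $a=e^{-2\pi i\nu}$.

At $K=0$ and $2\mathcal E=\delta$, the map is elliptic. It has a fixed point $\zeta_0$ in the disk with multiplier $e^{2\pi i\delta}=a^m$. Setting $z'=0$ and keeping $\lambda$ fixed, we define recursively

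$$R_l=[z^l]\,\mathcal M\Big(\sum_{j<l}\zeta_jz^j;\,z\Big)\quad(1\le l\le m),\qquad\zeta_l=\frac{R_l}{a^l-a^m}\quad(1\le l<m). \tag{D5}$$

Here $[z^l]$ extracts a Taylor coefficient. We claim that Eq. (D3) implies $R_m=0$.

To see this, solve $\zeta(y+2\pi\nu)=\mathcal M(\zeta(y))$ in powers of $K$, using the full map with $\lambda=\lambda(K)$. At order $K^l$, only harmonics $e^{-ijy}$ with $|j|\le l$ occur. For $l<m$, their divisors $a^j-a^m$ are nonzero. The solution $\hat\zeta$, truncated at order $m-1$, thus satisfies

$$\mathcal M(\hat\zeta(y))-\hat\zeta(y+2\pi\nu)=K^mr(y)+O(K^{m+1}).$$

The terms $K^le^{-ily}$ receive no contribution from $z'$ or from $\lambda(K)-\lambda(0)$. The coefficient of $e^{-imy}$ in $r(y)$ is therefore $R_m$.

Shifting $x$ or $y$ by $2\pi$ maps $Z$ to another solution of Eq. (D3). It therefore multiplies $Z$ from the right by a constant matrix in $SL(2,\mathbb R)$ whose square is $I$, that is, by $\pm I$. The Möbius map $F(y,\cdot)$ of the disk associated with $Z(0,y;K)^{-1}$ is thus $2\pi$-periodic in $y$, and

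$$F(y+2\pi\nu,\mathcal M\zeta)=F(y,\zeta). \tag{D6}$$

At $K=0$, the nonvanishing function $f(y)=\partial_\zeta F(y,\zeta_0)$ satisfies $a^mf(y+2\pi\nu)=f(y)$. Hence $f\propto e^{imy}$. Inserting $\hat\zeta(y)$ into Eq. (D6) and averaging over $y$ gives

$$K^m\langle f(y+2\pi\nu)\,r(y)\rangle=O(K^{m+1}).$$

This proves $R_m=0$.

### 4. The obstruction does not vanish identically

At $K=0$, consider the curve $2\mathcal E(\lambda,U)=\delta$ for all $\lambda>0$. The energy $\mathcal E$ is zero at $U=0$ and nondecreasing in $U$. It is also unbounded: where $c\ge1/2$, Eq. (2) advances $\varphi$ by $\pi$ within a time $\pi/\sqrt{\lambda U}$, and elsewhere $\dot\varphi\ge-\lambda$.

On the curve, $M$ is conjugate to a rotation by $\pi\delta$. Variation of constants gives $M^{-1}\partial_UM=\Omega S'$ with $S'$ positive definite. In the basis where $M$ is a rotation, $\partial_U\operatorname{tr}M=-\sin(\pi\delta)\operatorname{tr}S'\ne0$. The curve is therefore an analytic graph $U=U_\delta(\lambda)$ over $(0,\infty)$, and $R_m$ is analytic along it. We evaluate $R_m$ as $\lambda\to\infty$.

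Put $z=\kappa/\lambda$ with $|\kappa|\le1$, and $z'=0$. For $0\le t\le2\pi$,

$$2i\lambda c=2i\lambda\cos t-\kappa\,e^{-i\nu t}\sin t+O(\lambda^{-1}).$$

We define

$$G(t)=-e^{-i\nu t}\,\frac{\cos t+i\nu\sin t}{1-\nu^2},\qquad g(t)=e^{2i\lambda\sin t+2iUt-\kappa G(t)} .$$

Then $G'=e^{-i\nu t}\sin t$ and $G(2\pi)=aG(0)$. With $\zeta=gX$, Eq. (D4) becomes

$$\dot X=-iU(g^{-1}+gX^2)+O(X/\lambda). \tag{D7}$$

By stationary phase, $\int_0^tg^{\pm1}dt'=O(\lambda^{-1/2})$, uniformly for $t\le2\pi$, $|\kappa|\le1$, and $0\le U\le1$.

First take $\kappa=0$ and $|X|\le1$. Integrating the quadratic term by parts shows that $X$ changes by $O(\lambda^{-1/2})$ during a period. Hence $\mathcal E=U+O(\lambda^{-1/2})$ and $\mathcal M\zeta=e^{4\pi iU}\zeta+O(\lambda^{-1/2})$. Since $a^m\ne1$, it follows that

$$U_\delta=\delta/2+O(\lambda^{-1/2}),\qquad\zeta_0=O(\lambda^{-1/2}).$$

Now let $|\kappa|\le1$ and $\zeta=O(\lambda^{-1/2})$. Then $X$ remains of this order, and the last two terms of Eq. (D7) are $O(\lambda^{-1})$. Integration along the curve $U=U_\delta$ gives

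$$e^{a\kappa G(0)}\mathcal M(\zeta)=a^m\Big[e^{\kappa G(0)}\zeta-iU\int_0^{2\pi}g^{-1}dt\Big]+O(\lambda^{-1}). \tag{D8}$$

By Cauchy's estimate, such bounds also hold for the Taylor coefficients in $\kappa$. Induction in Eq. (D5) then shows that the polynomial $\chi(\kappa)=\sum_{j<m}\zeta_j(\kappa/\lambda)^j$ is $O(\lambda^{-1/2})$. By construction,

$$\mathcal M(\chi(\kappa))-\chi(a\kappa)=R_m(\kappa/\lambda)^m+O(\kappa^{m+1}).$$

Multiply this by $e^{a\kappa G(0)}$ and insert Eq. (D8). With $\Xi(\kappa)=e^{\kappa G(0)}\chi(\kappa)$, the terms containing $\chi$ combine to $a^m\Xi(\kappa)-\Xi(a\kappa)$. This has no $\kappa^m$ term, so

$$\lambda^{-m}R_m=-\frac{i\,a^m\delta}{2\,m!}\int_0^{2\pi}G(t)^me^{-i\delta t}e^{-2i\lambda\sin t}dt+O(\lambda^{-1}).$$

At the stationary points $t=\pi/2$ and $3\pi/2$, we have $|G|=|\nu|/|1-\nu^2|\ne0$. Therefore

$$\lambda^{1/2-m}R_m=d_1e^{-2i\lambda}+d_2e^{2i\lambda}+O(\lambda^{-1/2}),\qquad d_1d_2\ne0 .$$

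The analytic function $R_m$ is thus not identically zero, and it has at most countably many zeros.

### 5. Completion of the proof

For each label $\delta\in(0,1)$, exclude the values $U_\delta(\lambda)$ at the zeros of $R_m$. This removes countably many $U$. For any other $U$, Eq. (D3) is impossible, so every $\mathcal K_\delta$ is discrete. Exclude the union of these sets over all labels and all integers $K_*$, which removes countably many $K$.

For a remaining $K$, choose an integer $K_*>|K|$. Choose $q_0$ such that $\lambda(q_0)\le\lambda_0$ and $2\mathcal E_{q_0}\le\delta_0$. For small $J$, the value $q_0=\pi$ is allowed. Each label in $(0,2\mathcal E_{q_0})$ then belongs to an unstable mode, which lies below $q_0$ by monotonicity. Instability persists for nearby $q$, which proves part (i).

For part (ii), take $0<\lambda_-<\lambda<\lambda_+\le\lambda(q_0)$. If $\mathcal E(\lambda_-)<\mathcal E(\lambda_+)$, some label lies strictly between $2\mathcal E(\lambda_-)$ and $2\mathcal E(\lambda_+)$, because the labels are dense. Part (i) then provides an unstable mode in $(\lambda_-,\lambda_+)$.

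If instead $\mathcal E(\lambda_-)=\mathcal E(\lambda_+)$, note that for all $U'$ close to $U$,

$$V(\lambda_-,U)\le V(\lambda,U')\le V(\lambda_+,U).$$

By Eq. (D1), $\mathcal E(\lambda,U')$ is constant near $U'=U$. By (c), the mode $\lambda$ is unstable. This completes the proof of Result 5.

## References

1. A. Eckardt, Rev. Mod. Phys. **89**, 011004 (2017).
2. C. Sias *et al.*, Phys. Rev. Lett. **100**, 040404 (2008).
3. Y. Zheng, M. Koštrun, and J. Javanainen, Phys. Rev. Lett. **93**, 230401 (2004).
4. A. R. Kolovsky, H. J. Korsch, and E.-M. Graefe, Phys. Rev. A **80**, 023617 (2009).
5. C. E. Creffield, Phys. Rev. A **79**, 063612 (2009).
6. N.-J. Hui, X.-Q. Xu, and Y.-Q. Li, arXiv:1003.2673.
7. S. Lellouch, M. Bukov, E. Demler, and N. Goldman, Phys. Rev. X **7**, 021015 (2017); S. Lellouch and N. Goldman, arXiv:1711.08832.
8. A. Di Carli *et al.*, arXiv:2303.06092.
9. R. Cruickshank, S. Lellouch, M. Bukov, E. Demler, N. Goldman, and E. Haller, arXiv:2606.31667.
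10. R. Cruickshank, A. Di Carli, M. Mitchell, A. La Rooij, S. Kuhr, C. E. Creffield, and E. Haller, *Stability of superfluids in tilted optical lattices with periodic driving*, arXiv:2401.05265.
11. R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982); M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).
12. J. Moser and J. Pöschel, Comment. Math. Helv. **59**, 39 (1984).
13. L. H. Eliasson, Commun. Math. Phys. **146**, 447 (1992); X. Hou and J. You, Invent. Math. **190**, 209 (2012).
14. J. Puig and C. Simó, Ergodic Theory Dynam. Systems **26**, 481 (2006). The counterterm method is due to J. Moser, Math. Ann. **169**, 136 (1967).
15. H. Broer, J. Puig, and C. Simó, Commun. Math. Phys. **241**, 467 (2003).
16. Z. Liang, Z. Zhao, and Q. Zhou, arXiv:2003.13034; D. Damanik and L. Li, arXiv:2404.03864.
17. *Cantor spectrum for typical analytic one-frequency Schrödinger operators*, arXiv:2612.44493.
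18. P. Zhang and Y. Gu, arXiv:2008.00373.
19. V. M. Buchstaber, O. V. Karpov, and S. I. Tertychniy, Theor. Math. Phys. **162**, 211 (2010).
20. W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966).
21. M. I. Weinstein and J. B. Keller, SIAM J. Appl. Math. **47**, 941 (1987).
22. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).
23. R. Johnson and M. Nerurkar, J. Differential Equations **108**, 201 (1994).
24. W. A. Coppel, *Dichotomies in Stability Theory*, Lecture Notes in Mathematics 629 (Springer, 1978).
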